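# A Short Proof of the Endrullis–Zantema Non-Termination Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Endrullis and Zantema derives non-termination of a left-linear term rewriting system from a tree automaton that is monotonic and selects redexes. We give a shorter proof of this theorem, with the same hypotheses and conclusion. The idea is to rewrite until no further step can leave an accepted subterm, and then to inspect a single run of the automaton. The proof needs neither lemmas nor an auxiliary rewrite relation.

## 1 Introduction

The most familiar witness of non-termination for a term rewriting system (TRS) is a loop $t \to^+ C[t\sigma]$. Not every non-terminating TRS has one. Endrullis and Zantema [5] proposed tree automata as witnesses instead, and obtained an automatic proof of non-termination for the $S$-rule of combinatory logic.

Their main theorem, the one on which their tool rests, is stated in [5, Section 5] and reproduced below as Theorem 5. It lets the automaton choose the redex to be contracted. After the contraction, either the automaton reaches a state at least as large as before, or a subterm of the contractum is accepted.

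In the second case the new term need not be accepted itself. The original proof therefore passes to another relation, rewriting followed by taking a subterm. It shows in each of the two cases that acceptance is preserved, using a lemma on contexts in the first, and finally transfers non-termination back to the TRS.

We dispose of the second case at the start. In a terminating TRS there is a last moment at which an accepted subterm can be kept, and at that moment the second case is impossible. The first case then gives a property of positions that holds at the selected redex, passes from child to parent, and fails at the root.

Section 2 fixes the notation for rewriting and Section 3 that for automata. Section 4 contains the proof, a comparison with the original, and an application to the $S$-rule. Section 5 concludes.

**Related Work.** The only earlier proof of the full theorem that we know is the one in [5]. The precursor [4] treats languages closed under all rewrite steps. Witnessing non-termination by a set in which every element has a successor is the method of recurrent sets [8].

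Reading off a state for each variable of a linear left-hand side is the standard argument behind Genet's closure criterion [7], and we use it exactly as in [5]. Orders on states were used for closure under rewriting in [3, 6]. Monotonicity is closely related to upward simulation [1].

The closest precedent for looking at terms that *contain* an accepted subterm is due to Nakano and Iwami [9]. They use such a set to construct automata with a final sink state, for orthogonal systems and innermost rewriting. Their result does not involve redex selection functions.

## 2 Term Rewriting

We use standard notation [2]. A TRS $R$ over a signature $\Sigma$ is a set of rules $\ell \to r$ with $\mathit{Var}(r) \subseteq \mathit{Var}(\ell)$. It is *left-linear* if no variable occurs twice in a left-hand side. Its rewrite steps are $C[\ell\sigma] \to C[r\sigma]$ for rules $\ell \to r$, contexts $C$ and substitutions $\sigma$. We call $s$ a *reduct* of $t$ if $t \to s$ in one step. The TRS is *strongly normalizing* if it has no infinite sequence of steps.

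The subterm of $t$ at position $u$ is written $t|_u$. The root position is $\varepsilon$, and the children of $u$ are $u1, \ldots, un$. Every term counts as a subterm of itself.

## 3 Tree Automata

**Definition 1.** A *tree automaton* $A = \langle Q, \Sigma, F, \delta \rangle$ has a finite set $Q$ of states, a set $F \subseteq Q$ of final states, and a set $\delta$ of transitions $f(q_1, \ldots, q_n) \rightsquigarrow q$. The transitions are used as rewrite rules on terms over $\Sigma \cup Q$. A ground term $t$ over $\Sigma$ is *accepted* if $t \rightsquigarrow^* q$ for some $q \in F$. The set of accepted terms is $\mathcal{L}(A)$.

**Definition 2.** A *run* on a ground term $t$ assigns a state $\rho(u)$ to each position $u$, such that
$$f(\rho(u1), \ldots, \rho(un)) \rightsquigarrow \rho(u)$$
is a transition whenever $t$ has the $n$-ary symbol $f$ at $u$. The run is *accepting* if $\rho(\varepsilon) \in F$.

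A run just records the transitions used in evaluating a term. Thus $t|_u \rightsquigarrow^* \rho(u)$ for all $u$, and every accepted term has an accepting run.

**Definition 3.** The automaton $A$ is *monotonic* for a quasi-order $\le$ on $Q$ if the following hold.

- (i) If $f(q_1, \ldots, q_n) \rightsquigarrow q$ is a transition and $q_j \le p_j$ for all $j$, then there is a transition $f(p_1, \ldots, p_n) \rightsquigarrow p$ with $q \le p$.
- (ii) If $q \in F$ and $q \le p$, then $p \in F$.

## 4 Disproving Strong Normalization

A small example shows what the hypotheses of the theorem are for.

**Example 4.** The rules
$$a \to b \qquad b \to c \qquad h(b) \to g(h(a))$$
admit the infinite reduction $h(a) \to h(b) \to g(h(a)) \to g(h(b)) \to \cdots$. Take the automaton with $F = \{3,4\}$ and transitions
$$a \rightsquigarrow 1 \qquad b \rightsquigarrow 2 \qquad h(1) \rightsquigarrow 3 \qquad h(2) \rightsquigarrow 4 .$$
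It accepts $h(a)$ and $h(b)$. The rule $b \to c$ has to be avoided, so we select only the first rule in state $1$ and the third rule in state $4$. The first rule changes the state, which we allow by setting $1 \le 2$ and $3 \le 4$. The third rule leaves the language, but its right-hand side has the accepted subterm $h(a)$.

**Theorem 5** (Endrullis and Zantema [5]). *Let $R$ be a left-linear TRS and $A = \langle Q, \Sigma, F, \delta \rangle$ a tree automaton with $\mathcal{L}(A) \ne \varnothing$. Suppose that a quasi-order $\le$ on $Q$ and a function $\xi : Q \to \mathcal{P}(R)$ satisfy these conditions.*

- *(a) $A$ is monotonic for $\le$.*
- *(b) Whenever $q \in Q$, $\ell \to r \in \xi(q)$, $\alpha : \mathit{Var}(\ell) \to Q$ and $\ell\alpha \rightsquigarrow^* q$, at least one of the following holds:*
  - *(b1) $r\alpha \rightsquigarrow^* p$ for some $p \ge q$;*
  - *(b2) $r'\alpha \rightsquigarrow^* q'$ for some subterm $r'$ of $r$ and some $q' \in F$.*
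- *(c) For each accepting run $\rho$ on a ground term $t$, there are a position $u$ and a rule $\ell \to r \in \xi(\rho(u))$ such that $t|_u$ is an instance of $\ell$.*

*Then $R$ is not strongly normalizing.*

**Proof.** Suppose that $R$ is strongly normalizing. Start from an accepted term and, for as long as possible, pass to a reduct that has an accepted subterm. This stops at a term that has an accepted subterm $t$, while none of its reducts has one. A step inside $t$ is also a step of that term, so
$$\text{no reduct of a subterm of } t \text{ has an accepted subterm.} \tag{$*$}$$
Fix an accepting run $\rho$ on $t$. Call a position $u$ *good* if $t|_u \to s \rightsquigarrow^* q$ for some term $s$ and some state $q \ge \rho(u)$.

1. *Some position is good.* By (c), there are $u$ and $\ell \to r \in \xi(\rho(u))$ with $t|_u = \ell\sigma$. Each variable $x$ of $\ell$ occurs at just one position $v_x$ of $\ell$. Put $\alpha(x) = \rho(uv_x)$. The run gives $x\sigma \rightsquigarrow^* \alpha(x)$ and $\ell\alpha \rightsquigarrow^* \rho(u)$, so (b) applies. Under (b2) we would have $r'\sigma \rightsquigarrow^* r'\alpha \rightsquigarrow^* q' \in F$, so the reduct $r\sigma$ would violate $(*)$. Hence (b1) holds, and $t|_u \to r\sigma \rightsquigarrow^* r\alpha \rightsquigarrow^* p \ge \rho(u)$.

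2. *If $ui$ is good, then so is $u$.* Let $t|_u = f(t_1, \ldots, t_n)$ and $t_i \to s \rightsquigarrow^* q \ge \rho(ui)$. Then
$$t|_u \;\to\; f(t_1, \ldots, s, \ldots, t_n) \;\rightsquigarrow^*\; f(\rho(u1), \ldots, q, \ldots, \rho(un)).$$
By (i), applied to the transition of $\rho$ at $u$, the last term has a transition to a state $\ge \rho(u)$.

So the root is good: some reduct of $t$ reaches a state $\ge \rho(\varepsilon) \in F$. By (ii) this reduct is accepted, contradicting $(*)$. ∎

**Remark 6** (Comparison with the original proof). Write $\trianglerighteq$ for the relation from a term to its subterms. Besides its two-case main argument, the proof in [5] uses three results:

- a characterization of non-termination by weakly closed sets, applied to ${\to} \circ {\trianglerighteq}$;
- the fact that non-termination of ${\to} \circ {\trianglerighteq}$ implies that of $\to$;
- a lemma extending monotonicity to all ground contexts.

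The last two are left to the reader there, and each takes an induction.

Here the relation ${\to} \circ {\trianglerighteq}$ does not occur, and the transfer result disappears with it. The stopping argument replaces the characterization and also excludes case (b2). Of the context lemma only the one-symbol case remains, as step 2, which is then repeated up to the root. The original proof is not long, so the saving is modest. However, the proof above is complete as it stands, and it invokes each of (i), (ii), (b), (c) and left-linearity once.

The argument also gives a recurrent set for $\to$ itself. Example 4 shows that $\mathcal{L}(A)$ need not be one.

**Corollary 7.** *Under the hypotheses of Theorem 5, let $N$ be the set of ground terms with an accepted subterm. Every term in $N$ has a reduct in $N$, and hence starts an infinite reduction.*

**Proof.** If a term in $N$ had no reduct in $N$, its accepted subterm would satisfy $(*)$. We refuted $(*)$ without further use of strong normalization. ∎

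**Remark 8** (Weaker assumptions). The proof uses neither transitivity of $\le$ nor finiteness of $Q$. It also works if "reduct" means the result of one or more steps, with $\to^+$ in place of $\to$. In that reading, the term $r$ in (b1) and (b2) may be replaced by any $w$ with $\ell \to^+ w$, chosen depending on $q$ and $\alpha$. Taking equality for $\le$ and $\xi(q) = R$ then gives the basic method of [5, Section 4.3] as well.

**Example 9.** Consider the $S$-rule $a(a(a(S,x),y),z) \to a(a(x,z),a(y,z))$. The automaton found in [5] has $F = \{4\}$ and transitions
$$S \rightsquigarrow 0, \qquad a(0,0) \rightsquigarrow 1, \qquad a(1,0),\ a(0,2),\ a(0,3) \rightsquigarrow 2,$$
$$a(2,2),\ a(2,3),\ a(3,3) \rightsquigarrow 3, \qquad a(3,3) \rightsquigarrow 4 .$$
Writing $a$ as left-associative juxtaposition, it accepts $MM$ for $M = SSS(SSS)$. Let $\le$ be equality, so that (a) holds, and select the rule in every state.

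For (b), the left-hand side reaches a state $q$ in only two situations.

- We have $\alpha(x) = \alpha(y) = 0$, $\alpha(z) \in \{2,3\}$ and $q = 3$. Then $r\alpha \rightsquigarrow^* a(2,2) \rightsquigarrow q$.
- We have $\alpha(x), \alpha(y) \in \{2,3\}$, $\alpha(z) = 3$ and $q \in \{3,4\}$. Then $r\alpha \rightsquigarrow^* a(3,3) \rightsquigarrow q$.

For (c), a term $S t_1 \cdots t_k$ reaching state $2$, $3$ or $4$ has $k \ge 1$, $k \ge 2$ or $k \ge 3$, respectively. So every accepted term contains the redex $S t_1 t_2 t_3$. By Corollary 7, the term $MM$ starts an infinite reduction.

## 5 Conclusions and Future Work

We have proved the criterion of Endrullis and Zantema by examining one run on one term. The term is chosen so that the subterm alternative cannot occur, after which monotonicity is needed only between a position and its parent.

Since the proof relies only on the definitions of rewriting and runs, it may be a convenient basis for certifying these automata in a proof assistant. We have not carried out such a formalization.
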